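# Gaussian Approximation for the Spectra of High-Dimensional Matrix Martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the eigenvalues of a martingale of $d\times d$ symmetric matrices with those of a Gaussian matrix. The covariance is unrestricted, a deterministic matrix $A$ may be added, and the dimension enters only through logarithms. Let $R$ bound the increments and let $\sigma^2$ be the matrix variance. Up to logarithms and the fluctuations of the Gaussian model, the error is $(R\sigma)^{1/2}$ for the whole spectrum and $R^{2/3}(\sigma+\|A\|)^{1/3}$ for the extreme eigenvalues. These bounds hold for a class of martingales that contains all independent sums, where the universality theorem of Brailovskaya and van Handel gives $R^{1/3}\sigma^{2/3}$. For centered rank-one increments with constant conditional covariance, the error at the edges is of order $R$, and we show that this is optimal. This covers the sample covariance matrix of every bounded random vector. We also prove a comparison for arbitrary martingales with random quadratic variation.

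**AMS 2020 subject classification:** 60B20; 60F05; 60G42

**Keywords and phrases:** matrix martingale; Gaussian approximation; universality; extreme eigenvalues; predictable quadratic variation.

## 1. Introduction

The largest coordinate of a vector is the largest eigenvalue of a diagonal matrix. Gaussian approximation over rectangles is therefore the commutative case of a question about spectra. For martingales, Su and Sun (2026) obtain the rate $n^{-1/2}$ in that case, with logarithmic dependence on the dimension, under a summability condition on the correlations. We ask how much accuracy remains when the increments are matrices that do not commute.

Let $X_1,\dots,X_n$ be martingale differences for a filtration $(\mathcal F_i)$, with values in the real symmetric $d\times d$ matrices. Write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. A *covariance* is a positive semidefinite quadratic form on symmetric matrices. Put $\mathbb E_i=\mathbb E[\,\cdot\mid\mathcal F_i]$ and
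$$
S_k=\sum_{i\le k}X_i,\qquad C_i(B)=\mathbb E_{i-1}(\operatorname{tr}BX_i)^2,\qquad Q=\sum_{i\le n}C_i .
$$
We write $G_\Gamma$ for a centered Gaussian matrix with covariance $\Gamma$. Fix a deterministic covariance $\Sigma$ and a deterministic symmetric matrix $A$. With $G=G_\Sigma$, set
$$
\sigma^2=\|\mathbb EG^2\|,\qquad \sigma_*^2=\sup_{|y|=1}\mathbb E(y^\top Gy)^2,\qquad m=\mathbb E\lambda_{\max}(A+G).
$$
The parameter $\sigma$ measures the size of $G$. The parameter $\sigma_*\le\sigma$ bounds the fluctuations of each eigenvalue of $A+G$. The two coincide for diagonal matrices, whereas $\sigma_*$ is of order $\sigma/\sqrt d$ for a Wigner matrix.

Put $\Gamma_i=\sum_{j>i}C_j$ and $\mathcal G_i=\sigma(X_j,C_j:j\le i)$. We call the martingale *balanced* if, almost surely,
$$
Q=\Sigma,\qquad \mathbb E[C_i\mid\mathcal G_{i-1}]=\frac{\Gamma_{i-1}}{n-i+1}\quad(1\le i\le n).\tag{1.1}
$$
This holds when $C_i=\Sigma/n$, however the conditional laws otherwise depend on the past. It also covers every independent sum. To see this, take the summands in a uniformly random order, and let $\mathcal F_{i-1}$ contain the earlier summands and the label of the next one.

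Table 1 lists our error terms when $\|X_i\|\le R$. Logarithms and the Gaussian fluctuation term are omitted. The last column takes $R\asymp n^{-1/2}$ and $\sigma+\|A\|\asymp1$.

**Table 1.** Error terms in the Gaussian comparison.

| Assumption | Quantity | Error | Order |
|---|---|---|---|
| Balanced | Whole spectrum | $(R\sigma)^{1/2}$ | $n^{-1/4}$ |
| Balanced | Extreme eigenvalues | $R^{2/3}(\sigma+\Vert A\Vert)^{1/3}$ | $n^{-1/3}$ |
| Centered rank one, $C_i=\Sigma/n$ | Extreme eigenvalues | $R$ | $n^{-1/2}$ |
| $(1-\delta)\Sigma\preceq Q\preceq(1+\delta)\Sigma$ | Their expectations | $(R\sigma)^{1/2}+\delta\sigma$ | $n^{-1/4}+\delta$ |

The third row is optimal up to logarithms. We expect the order $R$ for increments of every rank, but we have not proved this. The first three rows locate eigenvalues within a window that contains their fluctuations. They are not Kolmogorov bounds, and they do not contain the theorems on rectangles.

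**Relation to earlier work.** For independent summands, Brailovskaya and van Handel (2024) prove that the spectra of $A+S_n$ and $A+G$ are within Hausdorff distance
$$
C\{\sigma_*t^{1/2}+R^{1/3}\sigma^{2/3}t^{2/3}+Rt\}\tag{1.2}
$$
with probability at least $1-de^{-t}$. The middle term has order $n^{-1/6}$ in the normalization of Table 1. Tropp (2026) uses Stahl's theorem to obtain a one-sided bound for the largest eigenvalue, with error of order $(R\sigma)^{1/2}$. To our knowledge these are the best general exponents available, and both results assume independence. The first three rows of Table 1 improve the exponents, at the price of larger powers of the logarithm. The last row adapts Tropp's method to martingales. The matrix Freedman inequality (Oliveira, 2009; Tropp, 2011) does apply to martingales, but its leading term is $\sigma\sqrt{\log d}$ whatever the value of $m$.

For independent sums over rectangles with unrestricted covariance, Gao and Zhang (2026) reached the order $n^{-1/3}$. Chernozhukov, Chetverikov, Kato and Koike (2026) and Lopes and Masini (2026) reached $n^{-1/2}$, up to logarithms. Lemma 5.2 below is a matrix counterpart of the entropy estimates for soft-maximum weights used in the first two of these papers. Our replacement along the remaining predictable covariance follows Röllin (2018), Fang, Koike and Su (2026), and Su and Sun (2026). The use of a random order comes from Deng and Zhang (2020). Resolvent moments and complex interpolation of traces are taken from Brailovskaya and van Handel (2024).

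**Proof ideas.** For increments of arbitrary rank, we bound the third derivative of a resolvent moment by the squared gradient of a resolvent power. Summed over the Gaussian directions, this squared gradient is a mean Hermite degree. It is therefore controlled by the degree of any good polynomial approximation. At resolution $\eta$ that degree is about $1/\eta$ in general and $1/\sqrt\eta$ at an edge. The edge gain is the one behind the Lanczos method (Kuczyński and Woźniakowski, 1992).

For rank-one increments we remove the degree altogether. All derivatives of the trace exponential in a direction $yy^\top$ are convolution powers of one log-convex function. Concentration of a resolvent entry then gives a reverse Hölder inequality, which bounds the third derivative by a Fisher information. The total of this information over the Gaussian directions is only logarithmic.

Section 2 states the results, and Section 3 collects the common tools. Sections 4, 5 and 6 treat arbitrary rank, rank one, and random quadratic variation. Section 7 gives the lower bound, and Section 8 completes the proofs.

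## 2. Main results

All constants are absolute. Statements about $\lambda_{\max}$ apply to $\lambda_{\min}$ after a change of sign.

### 2.1 Increments of arbitrary rank

Let $\Lambda=\{\mathbb E\lambda_k(A+G):1\le k\le d\}$, and let $d_{\rm H}$ denote Hausdorff distance. By (3.1) below, the spectrum of $A+G$ is within $C\sigma_*\sqrt t$ of $\Lambda$ with probability at least $1-e^{-t}$ whenever $t\ge\log(ed)$.

**Theorem 2.1.** *Suppose that the martingale is balanced and $\|X_i\|\le R$. For every $t\ge\log(end)$, each of the following holds with probability at least $1-e^{-t}$.*

(i) *For the whole spectrum,*
$$
d_{\rm H}\big(\operatorname{sp}(A+S_n),\Lambda\big)\le C\big\{\sigma_*t+(R\sigma)^{1/2}t^{9/4}+Rt^4\big\}.
$$

(ii) *For the largest eigenvalue,*
$$
|\lambda_{\max}(A+S_n)-m|\le C\big\{\sigma_*t+R^{2/3}(\sigma+\|A\|)^{1/3}t^{17/6}+Rt^4\big\}.
$$

### 2.2 The optimal rate for rank-one increments

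**Theorem 2.2.** *Suppose that $C_i=\Sigma/n$ and $X_i=Y_i-\mathbb E_{i-1}Y_i$, where $Y_i$ is symmetric of rank at most one, $\|Y_i\|\le R$ and $\|\mathbb E_{i-1}Y_i\|\le\mu$. For every $t\ge\log(end)$, with probability at least $1-e^{-t}$,*
$$
|\lambda_{\max}(A+S_n)-m|\le C\big\{(\sigma_*+\sqrt n\,\mu)\sqrt t+Rt^3\big\}.
$$

The term $\sigma_*\sqrt t$ is already needed when $d=1$. Proposition 7.1 shows that the term $R$ is needed even when $\sigma_*+\sqrt n\mu\ll R\ll\sigma$ by powers of $d$.

For a first application, let $x_1,\dots,x_n$ be i.i.d. vectors with $|x_i|^2\le N$, and put $\kappa=\sup_{|y|=1}\mathbb E\langle y,x_1\rangle^4$. Take $Y_i=x_ix_i^\top/n$. Then $\sigma_*+\sqrt n\mu\le2\sqrt{\kappa/n}$, and the error in Theorem 2.2 is at most
$$
C\big\{\sqrt{\kappa t/n}+Nt^3/n\big\}.
$$
Nothing is assumed about the dependence between coordinates. For isotropic vectors with $N\asymp d$, the second term is of order $d/n$ up to logarithms. The corresponding term in (1.2) is $(d/n)^{2/3}$.

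### 2.3 Random quadratic variation

**Theorem 2.3.** *Suppose that $\|X_i\|\le R$, and put $\ell=\log(ed)$.*

(i) *If $Q\preceq\Sigma$ almost surely and $t\ge\ell$, then with probability at least $1-e^{-t}$,*
$$
\max_{k\le n}\lambda_{\max}(A+S_k)\le m+C\big\{\sigma_*\sqrt t+(R\sigma)^{1/2}t+Rt^{3/2}\big\}.
$$

(ii) *If $(1-\delta)\Sigma\preceq Q\preceq(1+\delta)\Sigma$ almost surely, with $0\le\delta\le1$, then*
$$
|\mathbb E\lambda_{\max}(A+S_n)-m|\le C\big\{(R\sigma)^{1/2}\ell+R\ell^{3/2}+\delta\sigma\ell^{1/2}\big\}.
$$

**Remark 2.1.** Part (ii) has no fluctuation term. Applying it to $A\oplus x$ and $X_i\oplus0$ bounds the difference between $\mathbb E(\lambda_{\max}(A+S_n)-x)_+$ and its Gaussian counterpart, uniformly in $x\in\mathbb R$. It is therefore a central limit theorem for the largest eigenvalue.

**Remark 2.2.** Put $\nu^2=\sup_{\|B\|_2=1}\Sigma(B)$. Bandeira, Boedihardjo and van Handel (2023) show that $\mathbb E\|G\|\le2\sigma+C(\nu\sigma)^{1/2}\ell^{3/4}$. If $Q\preceq\Sigma$, $d\to\infty$ and $R+\nu=o(\sigma/\ell^2)$, part (i) then gives $\max_k\|S_k\|\le(2+o(1))\sigma$ with high probability. In this regime the factor $\sqrt{\log d}$ in the matrix Freedman inequality disappears.

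## 3. Tools for Gaussian replacement

Let $\Gamma\preceq\Sigma$ and write $G_\Gamma=\sum_jg_jA_j$ with independent standard normal $g_j$. Then $\|\sum_jz_jA_j\|\le\sigma_*|z|$. By Gaussian concentration, every $f$ that is $1$-Lipschitz in the operator norm satisfies
$$
\log\mathbb Ee^{\theta\{f(G_\Gamma)-\mathbb Ef(G_\Gamma)\}}\le\theta^2\sigma_*^2/2,\qquad\theta\in\mathbb R.\tag{3.1}
$$
For every centered Gaussian symmetric matrix $W$, we also have (Tropp, 2012, Sections 3–4)
$$
\mathbb E\operatorname{tr}e^{\theta W-\theta^2\mathbb EW^2/2}\le d,\qquad
\mathbb P(\|W\|\ge x)\le2d\,e^{-x^2/(2\|\mathbb EW^2\|)}.\tag{3.2}
$$
In particular $\mathbb E\|G_\Gamma\|\le C\sigma\sqrt{\log(ed)}$. If $Q=\Sigma$, $\|X_i\|\le R$ and $p\ge\log(ed)$, the matrix Freedman inequality (Tropp, 2011) gives
$$
\mathbb P\Big(\max_i\|S_i\|>C(\sigma\sqrt p+Rp)\Big)\le e^{-p}.\tag{3.3}
$$

The next lemma turns relative one-step errors into two-sided tail bounds.

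**Lemma 3.1.** *Let $W_0,\dots,W_n$ be positive and adapted, with $W_0$ deterministic. Let $\tau\le n$ be a stopping time, and put $r_i=W_i/W_{i-1}$. Suppose that on $\{i\le\tau\}$, with deterministic $b_i$ and $C_1\ge1$,*
$$
r_i\ge1/C_1,\qquad|\mathbb E_{i-1}(r_i-1)|+\mathbb E_{i-1}(r_i-1)^2\le b_i .
$$
*If $C_1\sum_ib_i\le p$, then $\mathbb P(|\log(W_\tau/W_0)|>2p)\le2e^{-p}$.*

*Proof.* The identity $1/r=1-(r-1)+(r-1)^2/r$ gives $\mathbb E_{i-1}r_i^{\pm1}\le1+C_1b_i$ on $\{i\le\tau\}$. Hence $\mathbb E(W_\tau/W_0)^{\pm1}\le e^p$, and Markov's inequality applies. ∎

We write $\partial_X$ for the derivative in the direction $X$. In Sections 4 and 5, $C_0$ is a large absolute constant, chosen after all the others, and $p$ is an integer with
$$
p\ge\max\{C_0,\log(end)\}.
$$

## 4. Resolvent comparison for arbitrary increments

In this section the martingale is balanced and $\|X_i\|\le R$, so that $\sigma^2\le nR^2$. Fix $x\in\mathbb R$ and $\eta\ge C_0p(\sigma_*+R)$. Put $\alpha=pR/\eta$, $\varepsilon=e^{-10p}$ and $L=e^7$. For symmetric $H$ and $X$, define
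$$
Z=\eta(x+\mathrm i\eta-H)^{-1},\qquad\Phi(H)=\operatorname{tr}|Z|^{2p},\qquad\mathcal I_X(H)=\|Z^pXZ\|_2^2 .
$$
The matrix $Z$ is normal, $\|Z\|\le1$, and $\partial_XZ=ZXZ/\eta$. Note that $\mathcal I_X$ is a quadratic form in $X$ and that $\mathcal I_X\le\|X\|^2\Phi$.

### 4.1 A trace inequality

**Lemma 4.1.** *Let $Y_1,\dots,Y_k$ be symmetric with norms at most $R$, and put $\mathcal I=\max_j\mathcal I_{Y_j}$. Let $Z_j$ be a product of $a_j\ge1$ factors equal to $Z$ or $Z^*$, where $\sum_ja_j=2p+k$. Then*
$$
|\operatorname{tr}(Z_1Y_1\cdots Z_kY_k)|\le
\begin{cases}R(\Phi\,\mathcal I)^{1/2},&k=2,\\ R^{k-2}\,\mathcal I,&k\ge3.\end{cases}
$$

*Proof.* Write $Z_j=O_j|Z|^{a_j}$, where $O_j$ is unitary and commutes with $|Z|$. Allow the exponents to be complex. By the three-lines theorem, the supremum of the absolute value of the trace over their imaginary parts is a log-convex function of their real parts. It therefore suffices to consider a vertex of the simplex $\{a_j\ge1,\ \sum_ja_j=2p+k\}$, with arbitrary such unitaries.

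By cyclicity we may take $a_1=2p+1$ and $a_2=\dots=a_k=1$. If $k\ge3$, bound the factors $|Z|^pY_1|Z|$ and $|Z|Y_k|Z|^p$ in Hilbert–Schmidt norm, and all the remaining factors in operator norm. If $k=2$, bound $|Z|^pY_1|Z|$ and $Y_2|Z|^{p+1}$ in Hilbert–Schmidt norm. ∎

Each differentiation of $\Phi$ or $\mathcal I_X$ produces $O(p)$ traces of this form and a factor $1/\eta$. For $\|X\|,\|X'\|\le R$ we thus have $|\partial_X\Phi|\le2\alpha\Phi$ and
$$
\begin{aligned}
|\partial_X^2\Phi|&\le C\alpha\tfrac p\eta(\Phi\,\mathcal I_X)^{1/2}\le C\alpha^2\Phi,&
|\partial_X^3\Phi|&\le C\alpha\tfrac{p^2}{\eta^2}\mathcal I_X,\\
|\partial_X^2\partial_{X'}^2\Phi|&\le C\alpha^2\tfrac{p^2}{\eta^2}(\mathcal I_X+\mathcal I_{X'}),&
|\partial_{X'}^j\mathcal I_X|&\le C\alpha^j(\mathcal I_X+\mathcal I_{X'}),\quad j=1,2.
\end{aligned}\tag{4.1}
$$

### 4.2 Replacing one increment

Put $U(B,\Gamma)=\mathbb E\Phi(B+G_\Gamma)$.

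**Lemma 4.2.** *Let $X$ be centered, with $\|X\|\le R$ and covariance $\Theta\preceq\Gamma$. Write $U=U(B,\Gamma)$ and*
$$
\Delta=U(B+X,\Gamma-\Theta)-U,\qquad V=\mathbb E\,\mathcal I_X(B+G_\Gamma),
$$
*with $X$ independent of $G_\Gamma$. Then $U+\Delta\ge U/C$ and*
$$
|\mathbb E\Delta|\le C\alpha\frac{p^2}{\eta^2}V,\qquad
\mathbb E(\Delta-\partial_XU)^2\le C\alpha^2\frac{p^2}{\eta^2}UV .
$$

*Proof.* Let $X'$ be an independent copy of $X$, and let $r,s\in[0,1]$. The derivative in $s$ of a Gaussian expectation with covariance $\Gamma-s\Theta$ is obtained by applying $-\frac12\mathbb E_{X'}\partial_{X'}^2$. Apply (4.1) and Gronwall's inequality, first in $s$ at $r=0$ and then in $r$. This gives
$$
U(B+rX,\Gamma-s\Theta)\asymp U,\qquad
\mathbb E(\mathcal I_X+\mathcal I_{X'})(B+rX+G_{\Gamma-s\Theta})\le CV.\tag{4.2}
$$
Taylor's formula and the heat equation yield
$$
\begin{aligned}
\mathbb EU(B+X,\Gamma-\Theta)-U(B,\Gamma-\Theta)&=\tfrac12\mathbb E\,\partial_X^2U(B,\Gamma-\Theta)+O(\alpha p^2\eta^{-2}V),\\
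U(B,\Gamma)-U(B,\Gamma-\Theta)&=\tfrac12\int_0^1\mathbb E\,\partial_X^2U(B,\Gamma-s\Theta)\,ds .
\end{aligned}
$$
By the fourth-order bound in (4.1), the last integrand varies by $O(\alpha^2p^2\eta^{-2}V)$ on $[0,1]$. Subtracting the two lines proves the bound on $\mathbb E\Delta$.

For the second bound, write
$$
\Delta-\partial_XU=\int_0^1(1-r)\,\partial_X^2U(B+rX,\Gamma)\,dr-\frac12\int_0^1\mathbb E_{X'}\partial_{X'}^2U(B+X,\Gamma-s\Theta)\,ds .
$$
Now use the second-order bound in (4.1), the Cauchy–Schwarz inequality and (4.2). ∎

### 4.3 The Gaussian gradient and polynomial degree

**Lemma 4.3.** *Let $\Gamma\preceq\Sigma$ and $H=B+G_\Gamma=B+\sum_jg_jA_j$. Then*
$$
\sum_j\mathbb E\,\mathcal I_{A_j}(H)\le C\eta^2T\{U(B,\Gamma)+\varepsilon\}\tag{4.3}
$$
*with $T=p(1+\sigma\sqrt p/\eta)$. Suppose in addition that*
$$
\mathbb E\lambda_{\max}(H)\le x+L\eta,\qquad\mathbb E\lambda_{\min}(H)\ge x-K,\qquad K\ge\eta.\tag{4.4}
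$$
*Then (4.3) also holds with $T=p\sqrt{K/\eta}$.*

*Proof.* Write $\partial_j=\partial/\partial g_j$. The product rule gives
$$
Z^pA_jZ=\eta\{\partial_j(Z^p)-\partial_j(Z^{p-1})Z\}.
$$
Splitting the eigenvalues of $|Z|$ at $e^{-12}$ shows that $\|Z^{p-1}\|_2^2\le C(\Phi+\varepsilon)$. It therefore suffices to prove, for $\Psi=Z^q$ with $q\in\{p-1,p\}$, that
$$
\sum_j\mathbb E\|\partial_j\Psi\|_2^2\le CT\,\mathbb E\|\Psi\|_2^2+\varepsilon.\tag{4.5}
$$

*Reduction to polynomial approximation.* Work in Gaussian $L^2$ with the Hilbert–Schmidt norm. Let $\mathsf N=\sum_j(g_j\partial_j-\partial_j^2)$, which multiplies Hermite polynomials of degree $k$ by $k$. Let $\Pi_{>k}$ be the projection onto the degrees above $k$. The left side of (4.5) equals
$$
\langle\Psi,\mathsf N\Psi\rangle\le k\|\Psi\|_{L^2}^2+\|\Pi_{>k}\Psi\|_{L^2}\|\mathsf N\Psi\|_{L^2}.
$$
With an independent copy $G'$ of $G_\Gamma$, we have $\mathsf N\Psi=\partial_{G_\Gamma}\Psi-\mathbb E_{G'}\partial_{G'}^2\Psi$. Since $\sigma^2\le n\eta^2$, it follows that $\|\mathsf N\Psi\|_{L^2}\le C\sqrt d\,np^3\le e^{2p}$. So we only need a polynomial in $g$ of degree at most $CT$ that is within $e^{-12p}$ of $\Psi$ in $L^2$.

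*The general case.* If $s$ has the Gamma distribution with shape $q$ and scale one, then
$$
Z^q=(-\mathrm i)^q\,\mathbb E_s\,e^{\mathrm is(x-H)/\eta}.
$$
The event $s>40p$ has probability at most $2^qe^{-20p}$, and we discard it. For $s\le40p$, expand the exponential in its Dyson series around $B$. The $k$th term is a polynomial of degree $k$ in $g$, with operator norm at most $(40p\|G_\Gamma\|/\eta)^k/k!$. By (3.1) and (3.2), its $L^2$ norm is at most
$$
\sqrt d\left\{\frac{Cp(\sigma\sqrt p+\sigma_*\sqrt k)}{\eta k}\right\}^k\le\sqrt d\,2^{-k},\qquad k\ge C'T,
$$
when $C'$ is large. Since $T\ge p$, truncation at degree $C'T$ gives the required polynomial.

*The edge.* Put $h=\eta/K$. We may assume $1/h\le4np$, because otherwise the first choice of $T$ is smaller. Let $I=[x-2K,\,x+2L\eta]$, and consider the Bernstein ellipse of $I$ with parameter $e^{c\sqrt h}$. For small $c$, every point of this filled ellipse with real part at least $x-\eta$ has imaginary part at most $\eta/2$. Hence the function $\psi(\lambda)=\{\eta/(x+\mathrm i\eta-\lambda)\}^q$ is bounded by $2^q$ there.

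Let $P$ be the Chebyshev truncation of $\psi$ of degree $k=\lceil C'p/\sqrt h\rceil$. By Bernstein's theorem (Trefethen, 2013, Theorem 8.2),
$$
\sup_I|\psi-P|\le C2^qh^{-1/2}e^{-ck\sqrt h}\le e^{-14p}
$$
when $C'$ is large. As $|P|\le2$ on $I$, Chebyshev's extremal inequality gives $|P|\le2e^{Cp\sqrt y}$ at distance $y\eta$ from $I$.

By (4.4) and (3.1), the probability that some eigenvalue of $H$ lies farther than $y\eta$ from $I$ is at most $2\exp\{-C_0^2p^2(1+y)^2/2\}$, for every $y\ge0$. The event that the spectrum leaves $I$ therefore contributes at most $e^{-28p}$ to $\mathbb E\|\psi(H)-P(H)\|_2^2$. Thus $P(H)$ is the required polynomial. ∎

### 4.4 Summation along the martingale

Put $U_i=U(A+S_i,\Gamma_i)$. This process is adapted to $(\mathcal G_i)$, because $\Gamma_i=\Sigma-\sum_{j\le i}C_j$. Its endpoints are $U_0=\mathbb E\Phi(A+G)$ and $U_n=\Phi(A+S_n)$.

**Proposition 4.1.** *Let $\tau\le n$ be a stopping time for $(\mathcal G_i)$. Suppose that on $\{i\le\tau\}$, inequality (4.3) holds for $B=A+S_{i-1}$ and $\Gamma=\Gamma_{i-1}$, with a deterministic $T$ such that $\eta\ge C_0RTp^3$. Then, with probability at least $1-2e^{-p}$,*
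$$
e^{-2p}\le\frac{U_\tau+\varepsilon}{U_0+\varepsilon}\le e^{2p}.\tag{4.6}
$$

*Proof.* Apply Lemma 4.2 conditionally on $\mathcal F_{i-1}$, and then condition on $\mathcal G_{i-1}$. Both $V$ and $\mathbb E(\partial_XU)^2$ are linear in the covariance of $X$. By (1.1), that covariance may be replaced by $\Gamma_{i-1}/(n-i+1)$. Hence (4.3) bounds the conditional mean of $V$ by $C\eta^2T(U_{i-1}+\varepsilon)/(n-i+1)$.

The gradient of $U$ in $B$ has trace norm at most $2pU/\eta$. The conditional mean of $(\partial_XU)^2$ is therefore at most $4p^2\sigma_*^2U_{i-1}^2/\{\eta^2(n-i+1)\}$. So Lemma 3.1 applies to $W_i=U_i+\varepsilon$, in the filtration $(\mathcal G_i)$, with
$$
b_i=\frac C{n-i+1}\left(\frac{RTp^3}\eta+\frac{p^2\sigma_*^2}{\eta^2}\right)\le\frac C{C_0(n-i+1)} .
$$
The sum of these numbers is at most $Cp/C_0$. ∎

## 5. Improved bounds for rank-one increments

We work under the assumptions of Theorem 2.2, and we may assume $\mu\le R$. Put
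$$
\eta=C_0\{(\sigma_*+\sqrt n\mu)\sqrt p+Rp^3\},\qquad\beta=p/\eta .
$$
Then
$$
\beta\sigma_*\le\sqrt p/C_0,\qquad\beta\mu\le\sqrt{p/n},\qquad\beta Rp^2\le1/C_0.\tag{5.1}
$$
For $0\le v\le n$, let $G_v$ have covariance $v\Sigma/n$. In this section,
$$
H=B+G_v,\qquad\Phi=\operatorname{tr}e^{\beta H},\qquad\rho=e^{\beta H}/\Phi,\qquad u=u(B,v)=\mathbb E\Phi .
$$
Let $\widetilde{\mathbb P}$ be the probability with density $\Phi/u$. By (3.1) and (5.1), $\mathbb E\Phi^2\le e^pu^2$. The Cauchy–Schwarz and Jensen inequalities then give, for every event $\mathcal A$ and random variable $\Xi$,
$$
\widetilde{\mathbb P}(\mathcal A)\le e^{p/2}\,\mathbb P(\mathcal A)^{1/2},\qquad
\widetilde{\mathbb E}\,\Xi\le p+\log\mathbb Ee^{\Xi}.\tag{5.2}
$$

### 5.1 A reverse Hölder inequality

For a unit vector $y$, put $h(s)=y^\top\rho^sy$. This function is nonincreasing and log-convex, with $h(0)=1$. In particular $h(s)h(s')\le h(s+s')$. Let $h_k$ be the value at $1$ of the $k$-fold convolution of $h$ on $[0,\infty)$, and set $a_k=\widetilde{\mathbb E}h_k$. Then $h_3\le h_2\le h_1\le1$. Duhamel's formula gives
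$$
\partial_{yy^\top}^k\Phi=(k-1)!\,\beta^k\,\Phi\,h_k .\tag{5.3}
$$

Indeed, $f_z(s)=y^\top e^{s\beta(H+zyy^\top)}y$ satisfies $\partial_zf_z=\beta f_z*f_z$. Since $0\le(f_z*f_z)(s)\le sf_z(s)$, we also have $f_z(s)\le e^{\beta|z|s}f_0(s)$. Consequently the derivatives (5.3) increase by a factor of at most $e^{\beta|z|}$ when $zyy^\top$ is added to $H$.

**Lemma 5.1.** *For every $B$, $v$ and $y$,*
$$
a_3\le Cp\,\frac{a_2^2}{a_1}+Ce^{-p}.
$$

*Proof.* Put
$$
\zeta=y^\top(p-\log\rho)^{-1}y=\int_0^\infty e^{-ps}h(s)\,ds\le1/p .
$$
Since $h$ is nonincreasing, $\zeta\asymp\int_0^{1/p}h$. We claim that
$$
h_2\ge c\,\zeta h_1,\qquad h_3\le Cp\,\zeta\,(h_2+e^{-p}).\tag{5.4}
$$
The first bound follows from $h(1-s)\ge h(1)$.

For the second, $h_3$ is the integral of $h(s_1)h(s_2)h(s_3)$ over $s_1+s_2+s_3=1$. At the cost of a factor three, assume that $s_3$ is the largest variable. Put $r=s_1+s_3=1-s_2$. Log-convexity and monotonicity give
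$$
h(s_1)h(s_3)\le h(s_1/p)\,h(r-s_1/p)\le h(s_1/p)\,h(r)^{1-1/p}\le e\,h(s_1/p)\{h(r)+e^{-p}\}.
$$
Integrate over $s_1$ and $s_2$, using $\int_0^1h(s_1/p)\,ds_1\le Cp\zeta$. This proves (5.4).

The matrix $-\log\rho=\log\Phi-\beta H$ is positive semidefinite and is a $2\beta$-Lipschitz function of $H$. Hence $\log\zeta$ is $(2/\eta)$-Lipschitz in the operator norm. Put $\bar\zeta=\exp(\mathbb E\log\zeta)\le1/p$. By (3.1), (5.1) and (5.2), we have $\bar\zeta/e\le\zeta\le e\bar\zeta$ outside an event of $\widetilde{\mathbb P}$-probability at most $e^{-p}$. Taking expectations in (5.4) gives
$$
a_2\ge c\,\bar\zeta\,(a_1-e^{-p}),\qquad a_3\le Cp\,\bar\zeta\,a_2+Ce^{-p}.
$$
If $a_1\ge2e^{-p}$, eliminate $\bar\zeta$. Otherwise use $a_3\le a_1$. ∎

### 5.2 A bound on the Fisher information

Let $Y=\xi yy^\top$, with $|y|=1$ and $|\xi|\le R$, have the conditional law of one of the $Y_i$. Take it independent of $G_v$. Write $M=\mathbb EY$ and $X=Y-M$, so that $X$ has covariance $\Sigma/n$. The numbers $a_k$ are now functions of $y$.

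**Lemma 5.2.** *For every $B$ and $1\le v\le n$,*
$$
J:=\beta^2\,\mathbb E_Y\big[\xi^2a_2^2/a_1\big]\le Cp/v .
$$

*Proof.* Put $\Omega(B)=\mathbb Ee^{\beta H}$, $\bar\rho=\Omega/u=\widetilde{\mathbb E}\rho$, and $D=\beta\xi(a_2/a_1)yy^\top$. We have $y^\top\bar\rho y=a_1$ and $y^\top(\partial_Y\Omega)y=\beta\xi a_2u$. Therefore
$$
J=\operatorname{tr}(\bar\rho\,\mathbb E_YD^2),\qquad
Ju=\mathbb E_Y\operatorname{tr}(D\,\partial_X\Omega)+\operatorname{tr}(\bar D\,\partial_M\Omega),\tag{5.5}
$$
where $\bar D=\mathbb E_YD$.

Choose a centered Gaussian pair $(G_v,W)$ whose covariance is $v$ times that of $(X,D)$. Then $\mathbb EW^2\preceq v\,\mathbb E_YD^2$. Gaussian integration by parts gives
$$
v\,\mathbb E_Y\operatorname{tr}(D\,\partial_X\Omega)=u\,\widetilde{\mathbb E}\operatorname{tr}(\rho W).
$$
For $\theta>0$, (5.2) and (3.2) imply
$$
\theta\,\widetilde{\mathbb E}\operatorname{tr}(\rho W)-\tfrac12\theta^2vJ
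\le\widetilde{\mathbb E}\,\lambda_{\max}\big(\theta W-\tfrac12\theta^2\mathbb EW^2\big)\le2p .
$$
Optimizing over $\theta$ bounds the first term of $Ju$ in (5.5) by $2u\sqrt{pJ/v}$.

For the second term, the Cauchy–Schwarz inequality gives $|\operatorname{tr}(\bar D\rho^sM\rho^{1-s})|\le\mu\{\operatorname{tr}(\rho\bar D^2)\}^{1/2}$ for $0\le s\le1$. Also $\bar D^2\preceq\mathbb E_YD^2$. By Duhamel's formula and (5.1), that term is at most $\beta\mu u\sqrt J\le u\sqrt{pJ/v}$. Hence $J\le9p/v$. ∎

### 5.3 The one-step error

**Proposition 5.1.** *Let $v\in\{0,\dots,n-1\}$ and $r=u(B+X,v)/u(B,v+1)$. Then $r\ge1/C$ and*
$$
|\mathbb Er-1|+\mathbb E(r-1)^2\le C\left(\frac{\beta^2\sigma_*^2}n+\frac{\beta Rp^2}{v+1}\right).
$$

*Proof.* By Duhamel's formula and Hölder's inequality, a $k$th derivative of $\Phi$ is at most $\beta^k\Phi$ times the product of the norms of the directions. In particular $\partial_vu=\frac12\mathbb E\partial_X^2u=O(\beta^2R^2u)$. So $\log u$ changes by $O(\beta R)$ when $B$ moves by $O(R)$ and $v$ moves by at most one. This proves $r\ge1/C$ and settles the case $v=0$.

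Let $v\ge1$. Since $\|\mathbb EG_v^2\|\le vR^2$, (3.2) and (5.2) give $\widetilde{\mathbb E}\|G_v\|^2\le CvR^2p$. Writing $G_v=\sqrt v\,G_1$ and differentiating, we find
$$
\partial_vu=\frac1{2v}\mathbb E\,\partial_{G_v}\Phi,\qquad
\partial_v^2u=\frac1{4v^2}\mathbb E\big(\partial_{G_v}^2\Phi-\partial_{G_v}\Phi\big).
$$
Together with (5.1), these formulas give
$$
|\partial_v^2u|+|\partial_M\partial_vu|+\beta^3\mu^3u\le C\beta Rp\,u/v.\tag{5.6}
$$

Put $B'=B-M$, so that $B+X=B'+Y$. Expand in $Y$ around $B'$. By (5.3), the stability bound that follows it, and Lemmas 5.1 and 5.2 applied at $B'$, the expected third-order remainder is at most
$$
C\beta^3u\,\mathbb E_Y[|\xi|^3a_3]\le C\beta R\,(pJ+e^{-p})\,u\le C\beta Rp^2u/v .
$$
Since $\frac12\mathbb E\partial_Y^2u=\frac12\partial_M^2u+\partial_vu$, we obtain
$$
\mathbb Eu(B+X,v)=\big(u+\partial_Mu+\tfrac12\partial_M^2u+\partial_vu\big)(B',v)+O(\beta Rp^2u/v).
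$$
The first three terms sum to $u(B,v)+O(\beta^3\mu^3u)$. By (5.6), the right side is therefore $u(B,v+1)+O(\beta Rp^2u/v)$. This bounds $|\mathbb Er-1|$.

For the variance, expand only to first order:
$$
u(B'+Y,v)=u(B',v)\big\{1+\beta\operatorname{tr}(\bar\rho Y)+O(\beta^2\xi^2a_2)\big\}.
$$
The linear term has variance at most $\beta^2\sigma_*^2/n$. Since $a_1\le1$, the remainder has second moment at most $C\beta^2R^2J\le C\beta^2R^2p/v$. ∎

## 6. Comparison with random quadratic variation

Here $\|X_i\|\le R$ and $\ell=\log(ed)$. Let $\Phi=\operatorname{tr}e^{\beta H}$ and $F=\beta^{-1}\log\Phi$. Both are convex functions of $H$, and $\lambda_{\max}\le F\le\lambda_{\max}+\ell/\beta$.

**Proposition 6.1.** *There is $C_2$ with the following property. Let $\Gamma$ be deterministic with $Q\preceq\Gamma$ almost surely, and suppose that $\epsilon:=C_2\beta R\sqrt\ell\le1/2$. Then, for $f\in\{\Phi,F\}$,*
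$$
\mathbb Ef(A+G_{(1-\epsilon)\Gamma})\le\mathbb Ef(A+S_n+G_{\Gamma-Q})\le\mathbb Ef(A+G_{(1+\epsilon)\Gamma}),
$$
*where $G_{\Gamma-Q}$ is conditionally Gaussian given $\mathcal F_n$.*

*Proof.* By Stahl's theorem (Stahl, 2013), $s\mapsto\operatorname{tr}e^{H+sX}$ is the Laplace transform of a positive measure supported on $[-\|X\|,\|X\|]$. Comparing third and second moments, or central moments, gives $|\partial_X^3f|\le2\beta\|X\|\,\partial_X^2f$. With $q(X)=\partial_X^2f(H)\ge0$, it follows that
$$
\tfrac12e^{-2\beta\|X\|}q(X)\le f(H+X)-f(H)-\partial_Xf(H)\le\tfrac12e^{2\beta\|X\|}q(X).
$$

Let $X$ be centered with $\|X\|\le R$ and covariance $\Theta$. Let $W=G_{\gamma\Theta}$, where $1/2\le\gamma\le3/2$. We have $\mathbb Eq(W)^2\le3\{\mathbb Eq(W)\}^2$, and (3.2) bounds the $L^2$ norm of $e^{2\beta\|W\|}-1$ by $C\beta R\sqrt\ell$. Therefore
$$
\begin{aligned}
\mathbb Ef(H+X)-f(H)&=\tfrac12\{1+O(\beta R)\}\,\mathbb Eq(X),\\
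\mathbb Ef(H+W)-f(H)&=\tfrac12\{\gamma+O(\beta R\sqrt\ell)\}\,\mathbb Eq(X).
\end{aligned}
$$
For large $C_2$, the first quantity lies between the values of the second at $\gamma=1-\epsilon$ and $\gamma=1+\epsilon$.

Now average $f(A+S_i+\cdot)$ over a centered Gaussian matrix with the predictable covariance $\gamma(\Gamma-\sum_{j\le i}C_j)$. The resulting process is a supermartingale for $\gamma=1+\epsilon$ and a submartingale for $\gamma=1-\epsilon$. At time $n$, Jensen's inequality allows us to replace $\gamma$ by one in both cases. ∎

## 7. A matching lower bound

**Proposition 7.1.** *Fix $0<\gamma<1/2$, and let $n=\lceil d^{1+\gamma}\rceil$ and $A=0$. Let $Y_i=x_ix_i^\top/n$, where the $x_i$ are independent and uniform on the sphere of radius $\sqrt d$. Then*
$$
R=d/n,\qquad\sigma\asymp\sqrt R,\qquad\sigma_*+\sqrt n\mu\le3/\sqrt n=O(d^{-(1-\gamma)/2}R),
$$
*and $\lambda_{\max}(S_n)\ge m+R/2$ with probability tending to one as $d\to\infty$.*

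*Proof.* We have $\mu=1/n$, $\sigma^2=(d-1)/n$ and $\Sigma(B)\le2\|B\|_2^2/n$. The last bound is the covariance of a GOE matrix with off-diagonal variance $1/n$. Hence $\sigma_*^2\le2/n$. By convexity and the bound of Davidson and Szarek (2001, Theorem II.11), $m\le2\sqrt R$.

Write $x_i=\sqrt d\,g_i/|g_i|$ with standard Gaussian vectors $g_i$. The matrix with columns $g_i$ has the singular values of a bidiagonal matrix with diagonal entries $\chi_n,\chi_{n-1},\dots$ and subdiagonal entries $\chi_{d-1},\chi_{d-2},\dots$ (Silverstein, 1985). Test this matrix on both sides with the constant unit vector on the first $\lceil\sqrt d\rceil$ coordinates. With probability tending to one, its largest singular value is at least $\sqrt n+\sqrt d-C\sqrt{\log d}$.

Also $\max_i|g_i|^2\le d+C\sqrt{d\log d}$ with probability tending to one. On these events,
$$
\lambda_{\max}(S_n)\ge(1+\sqrt R)^2-1-C\sqrt{(\log d)/d}=2\sqrt R+R-o(R).\qquad∎
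$$

## 8. Proofs of the main theorems

In the first two proofs we take $p=\lceil C_0t\rceil$.

*Proof of Theorem 2.1.* We use the notation of Section 4. If $\operatorname{dist}(x,\Lambda)\ge L\eta$, then (3.1) gives
$$
U_0\le d(L/2)^{-2p}+2d\,e^{-L^2\eta^2/(8\sigma_*^2)}\le\varepsilon .
$$
If $x\in\Lambda$, Jensen's inequality gives $U_0\ge(1+\sigma_*^2/\eta^2)^{-p}\ge2^{-p}$. So (4.6) has the following two consequences.

(a) If $\operatorname{dist}(x,\Lambda)\ge L\eta$, then $U_\tau\le2e^{-8p}<3^{-p}$.

(b) If $x\in\Lambda$ and $\tau=n$, then $\Phi(A+S_n)\ge e^{-3p}$. Hence $A+S_n$ has an eigenvalue within $e^2\eta$ of $x$.

For part (i), take $\tau=n$, $T=p(1+\sigma\sqrt p/\eta)$ and
$$
\eta=2C_0\{\sigma_*p+(R\sigma)^{1/2}p^{9/4}+Rp^4\}.
$$
Then $\eta\ge C_0RTp^3$, so Lemma 4.3 and Proposition 4.1 apply at every $x$. Use them at the points of $\Lambda$, and at the points of $\eta\mathbb Z$ within $(n+1)\eta$ of $\operatorname{sp}(A)$. There are at most $d(2n+4)$ such points, so (4.6) holds at all of them with probability at least $1-e^{-t}$.

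Since $\|S_n\|\le n\eta$, every eigenvalue of $A+S_n$ is within $\eta$ of one of these grid points. At that point $U_n\ge2^{-p}$, so by (a) the point is within $L\eta$ of $\Lambda$. Statement (b) gives the reverse inclusion.

For part (ii), take $K=C(\|A\|+\sigma\sqrt p+\eta)$, $T=p\sqrt{K/\eta}$ and
$$
\eta=C'\{\sigma_*p+R^{2/3}(\sigma+\|A\|)^{1/3}p^{17/6}+Rp^4\},
$$
with $C'$ large enough that $\eta\ge C_0(\sigma_*p+RTp^3)$. Let $m_i$ be the Gaussian average of $\lambda_{\max}(A+S_i+G_{\Gamma_i})$. Then $m_0=m$ and $m_n=\lambda_{\max}(A+S_n)$. By (3.2), $|m_i-m_{i-1}|\le CR\sqrt p\le\eta$.

Let $\tau$ be the first index at which $m_i\ge m+L\eta$ or $\|S_i\|$ exceeds the bound in (3.3), and let $\tau=n$ if there is none. Before $\tau$, condition (4.4) holds both for $x=m$ and for $x=m+L\eta$. With probability at least $1-5e^{-p}$, the bound in (3.3) holds and (4.6) holds at both points. We work on this event.

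Suppose that $m_\tau\ge x=m+L\eta$. Then $m_\tau\le x+\eta$, and Jensen's inequality gives
$$
U_\tau\ge\{1+(\eta^2+\sigma_*^2)/\eta^2\}^{-p}\ge3^{-p}.
$$
This contradicts (a). Hence $\tau=n$ and $\lambda_{\max}(A+S_n)<m+L\eta$. Statement (b) at $x=m$ gives $\lambda_{\max}(A+S_n)\ge m-e^2\eta$. ∎

*Proof of Theorem 2.2.* With the notation of Section 5, put $W_i=u(A+S_i,n-i)$. Apply Proposition 5.1 conditionally on $\mathcal F_{i-1}$. By (5.1), the one-step bounds sum to at most
$$
C\{\beta^2\sigma_*^2+\beta Rp^2\log(en)\}\le Cp/C_0 .
$$
Lemma 3.1 gives $|\log W_n-\log W_0|\le2p$ with probability at least $1-2e^{-p}$. Moreover,
$$
0\le\log W_n-\beta\lambda_{\max}(A+S_n)\le p,\qquad0\le\log W_0-\beta m\le2p,
$$
where the last bound uses (3.1). Hence $|\lambda_{\max}(A+S_n)-m|\le4p/\beta=4\eta$. ∎

*Proof of Theorem 2.3.* For $0\le\gamma\le12$, the expectation of $\lambda_{\max}(A+\sqrt\gamma\,G)$ differs from $m$ by at most $C|\gamma-1|\sigma\sqrt\ell$.

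For part (i), Jensen's inequality, Proposition 6.1 with $\Gamma=\Sigma$, and (3.1) give
$$
\mathbb E\operatorname{tr}e^{\beta(A+S_n)}\le d\exp\{\beta m+C\beta^2R\sigma\ell+\beta^2\sigma_*^2\}.
$$
Apply Doob's inequality to the submartingale $\operatorname{tr}e^{\beta(A+S_k)}$, with
$$
\beta=\min\big\{c/(R\sqrt t),\ (R\sigma)^{-1/2},\ \sqrt t/\sigma_*\big\}.
$$

For part (ii), take $\beta=\min\{c/(R\sqrt\ell),(R\sigma)^{-1/2}\}$ and put
$$
\psi(s)=\mathbb EF\big(A+S_n+s\,G_{(1+\delta)\Sigma-Q}\big),\qquad
e_0=\ell/\beta+C(\epsilon+\delta)\sigma\sqrt\ell .
$$
The function $\psi$ is convex and even. Proposition 6.1 with $\Gamma=(1+\delta)\Sigma$ gives $|\psi(1)-m|\le e_0$.

The lower bound on $Q$ implies $4\{(1+\delta)\Sigma-Q\}\preceq(1+7\delta)\Sigma-Q$. Jensen's inequality and the same proposition with $\Gamma=(1+7\delta)\Sigma$ then give $\psi(2)\le m+e_0$. Therefore
$$
m-3e_0\le2\psi(1)-\psi(2)\le\psi(0)\le\psi(1)\le m+e_0 .
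$$
Finally, $\psi(0)$ is within $\ell/\beta$ of $\mathbb E\lambda_{\max}(A+S_n)$, and $e_0$ has the stated order. ∎
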